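\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Competitive Quantum State Estimation\\ and the Optimal Measurement for Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which measurement is best for estimating a $d$-dimensional quantum state from $n$ copies? Exact answers are known for pure states and for qubits. For mixed states in higher dimensions, existing guarantees are asymptotic in $n$ or lose at least a constant factor.

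We answer the question by studying an oracle that knows the state up to a change of basis. For every $d$, $n$ and spectrum, this oracle can do no better than the measurement proposed by Keyl, which does not depend on the spectrum. Keyl's measurement is therefore exactly optimal for every unitarily invariant prior and every unitarily invariant collection of states. This holds for relative entropy, for squared Hilbert--Schmidt distance, and for a family of losses containing both.

We then construct one estimator whose expected relative entropy exceeds the oracle's by $\tilde O(\min(d/n,1/\sqrt n))$ at every state. By comparison, the min-max risk is $\Omega(d^2/n)$ for $n\ge d^2$. For large $n$, an excess of order $d/n$ is unavoidable.
\end{abstract}

\section{Introduction}
\subsection{Background}
Let $\cD_d$ be the set of density matrices on $\CC^d$. An \emph{estimator} $q$ is a measurement (POVM) on $(\CC^d)^{\otimes n}$ whose outcome is a state $\sigma\in\cD_d$. It may act jointly on all $n$ copies. Our main loss is the relative entropy
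\[
D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma),
\]
with natural logarithms. The risk of $q$ on input $\rho^{\otimes n}$, its worst-case risk over $\cP\subseteq\cD_d$, and the min-max risk of $\cP$ are
\[
r_n(q,\rho)=\EE\,D(\rho\|\sigma),\qquad
r_n(q,\cP)=\sup_{\rho\in\cP}r_n(q,\rho),\qquad
r_n(\cP)=\inf_q r_n(q,\cP).
\]
The infimum ranges over ways of measuring as well as ways of processing the outcome. We determine how to measure.

\subsection{Prior work}
Optimal measurements for a finite number of copies were found for pure states in \cite{MP,Hay}, and for mixed qubit states with isotropic priors in \cite{VLPT,BBGMM}. These works use fidelity. To our knowledge, the finite-$n$ problem for mixed states with $d\ge3$ has remained open, including for relative entropy and Hilbert--Schmidt loss.

Much more is known about rates. Keyl \cite{Keyl} introduced the measurement studied here and computed its large deviations. O'Donnell and Wright \cite{OW} showed that it gives squared Hilbert--Schmidt error $O(d/n)$. A modification of its output is unbiased and attains the optimal rate in fidelity \cite{PSW}. Haah et al.\ \cite{HHJWY} proved that trace distance $\epsilon$ requires $\Omega(d^2/\epsilon^2)$ copies, so by Pinsker's inequality
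\begin{equation}\label{eq:minmax}
r_n(\cD_d)=\Omega(d^2/n)\qquad\text{for }d\ge2,\ n\ge d^2 .
\end{equation}
This rate is attainable up to logarithms \cite{FO}. Sharp constants follow from local asymptotic normality \cite{KG} when $d$ is fixed, $n\to\infty$, and the eigenvalues are distinct and positive.

Our approach comes from classical distribution estimation. Orlitsky and Suresh \cite{OS} compare an estimator with an oracle that knows the distribution up to relabeling. They show by symmetrization that the oracle's rule has a restricted, \emph{natural} form. Competing with it then reduces to estimating a few combined probabilities, and on $k$ symbols the regret is $\tilde O(\min(k/n,1/\sqrt n))$. The second term was later improved to $n^{-2/3}$ \cite{HNSW}, and $\ell_1$ loss was treated in \cite{VV}. A related idea in covariance estimation, going back to Stein, is to keep the sample eigenvectors and correct the eigenvalues \cite{LW,LP}.

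The quantum problem has an obstacle that these settings lack. The oracle could use its knowledge to choose a better measurement, and symmetrization alone does not exclude this.

\section{Competitive formulation}
\subsection{Background}
We recall some standard facts; see \cite{FH,OW}. Let $\alpha=(\alpha_1\ge\dots\ge\alpha_d)$ be the spectrum of $\rho$. Schur--Weyl duality gives
\[
\rho^{\otimes n}\cong\bigoplus_\lambda\pi_\lambda(\rho)\otimes I_{f^\lambda}.
\]
Here $\lambda$ ranges over partitions of $n$ with at most $d$ rows, and $f^\lambda$ counts standard tableaux. The irreducible representation $(\pi_\lambda,V_\lambda)$ has dimension $N_\lambda$, unit highest-weight vector $v_\lambda$, and character $\tr\pi_\lambda(\rho)=s_\lambda=s_\lambda(\alpha)$. Measuring $\lambda$ gives the distribution $P(\lambda)=f^\lambda s_\lambda$. This is also the law of the RSK shape of $n$ independent letters drawn from $\alpha$. The number of rows of that shape is the length of the longest strictly decreasing subsequence.

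For any $k$ at least the number of rows of $\lambda$, put $\ell_j=\lambda_j+k-j$ for $j\le k$. We call these distinct integers \emph{particles}, and take $k=d$ unless stated otherwise. Then
\begin{equation}\label{eq:dim}
N_\lambda=\prod_{i<j\le d}\frac{\ell_i-\ell_j}{j-i},\qquad
F(\lambda):=\frac{f^\lambda}{|\lambda|!}=\frac{\prod_{i<j\le k}(\ell_i-\ell_j)}{\prod_{j\le k}\ell_j!},
\end{equation}
and $1/F(\lambda)$ is the product of the hook lengths.

Call a row $i\le d$ \emph{open} if $\lambda+e_i$ is a partition, that is, if no particle occupies $\ell_i+1$. Pieri's rule states that $V_\lambda\otimes\CC^d=\bigoplus_{i\text{ open}}V_{\lambda+e_i}$. We write $\Pi_i$ for the projections onto the summands.

\subsection{Competing with partial information}
An oracle that is told the spectrum knows the orbit $\cO_\rho=\{V\rho V^*:V\in U(d)\}$. It may design any measurement for this orbit, and its best worst-case risk is $r_n(\cO_\rho)$. The \emph{competitive regret} of $q$ is
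\[
r_n^{\rm spec}(q)=\sup_{\rho\in\cD_d}\bigl(r_n(q,\rho)-r_n(\cO_\rho)\bigr).
\]
A unitarily invariant collection $\cP$ is a union of orbits, so
\begin{equation}\label{eq:coarse}
r_n(q,\cP)\le r_n(\cP)+r_n^{\rm spec}(q).
\end{equation}
One regret bound thus covers all collections defined by rank, entropy or purity.

\subsection{Natural estimators}
\emph{Keyl's measurement} first measures $\lambda$. It then measures $V_\lambda$ with the POVM
\[
N_\lambda\,\pi_\lambda(U)v_\lambda v_\lambda^*\pi_\lambda(U)^*\,dU,
\]
where $dU$ is the Haar probability measure. Call an estimator \emph{natural} if it performs this measurement and outputs $U\diag(\beta)U^*$. The probability vector $\beta$ must be chosen from $\lambda$ alone, possibly at random.

Call a loss \emph{linear} if it has the form
\[
a(\rho,\sigma)-\tr\rho\,g(\sigma),
\]
where $a$ is a bounded measurable function of the two spectra and $g:[0,1]\to[-\infty,\infty)$ is nondecreasing.

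\begin{Example}
Relative entropy is linear, with $g=\log$. So is $\tr(\rho-\sigma)^2$, with $g(x)=2x$. The losses in the earlier exact results are also linear: the infidelity is $1-\tr\rho\sigma$ for pure $\rho$, and $1-\tr\rho\sigma-2\sqrt{\det\rho\det\sigma}$ for qubits.
\end{Example}

Section~\ref{sec:results} describes the results and Section~\ref{sec:proofs} proves them.

\section{Results}\label{sec:results}
Theorem~\ref{thm:opt} shows that for every estimator $q$ there is a natural estimator $q'$ with
\begin{equation}\label{eq:dom}
r_n(q',\rho)\le\int r_n(q,V\rho V^*)\,dV\qquad\text{for all }\rho\in\cD_d .
\end{equation}
The same $q'$ satisfies this for every linear loss. Restricting to Keyl's measurement therefore changes neither the Bayes risk of an invariant prior nor the min-max risk of an invariant collection.

The oracle's rule is explicit. For open rows $i$, let
\[
S_i=s_{\lambda+e_i}/s_\lambda .
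\]
This is the probability that the next box is added to row $i$, and it takes the place of the combined probability mass in \cite{OS}. Define a stochastic matrix $T=T_\lambda$, which does not depend on $\alpha$, by $T(j|i)=0$ for $j<i$ and
\[
\sum_{j\le m}T(j|i)=\prod_{j=m+1}^d\frac{\ell_i-\ell_j}{\ell_i-\ell_j+1}\qquad(i\le m\le d).
\]
By Lemma~\ref{lem:oracle}, the natural estimator with eigenvalues $\beta^*=TS$ attains $r_n(\cO_\rho)$. For a pure state, this gives the familiar $\beta^*=(n+1,1,\dots,1)/(n+d)$.

To compete with the oracle we estimate $S$ from $\lambda$. For an open row $i$ and an integer $h$, let
\begin{equation}\label{eq:R}
R_i(h)=\frac{\ell_i!}{(\ell_i+h)!}\prod_{j\ne i}\Bigl|1+\frac h{\ell_i-\ell_j}\Bigr|,\qquad \mu_i=R_i(1),
\end{equation}
with $R_i(h)=0$ if $\ell_i+h<0$. Put $L=\lceil3\log(n+2)\rceil$ and
\begin{equation}\label{eq:est}
\hat z_i=\min_{1\le h\le4(n+L)}\Bigl(\frac{e^L}{R_i(h)}\Bigr)^{1/h},\qquad
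\bar S_i=\frac{\mu_i\hat z_i^2}n,\qquad
\hat S_i=\frac{\bar S_i}{\sum_j\bar S_j}.
\end{equation}
Let $\hat q$ be the natural estimator with eigenvalues $T\hat S$. These can be computed from $\lambda$ with polynomially many operations in $n$ and $d$. Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:main}
r_n^{\rm spec}(\hat q)=O\Bigl(L^6\min\Bigl(\frac dn,\frac1{\sqrt n}\Bigr)\Bigr).
\end{equation}

By \eqref{eq:minmax} and \eqref{eq:coarse}, for $n\ge d^2$ the worst-case risk of $\hat q$ is within a factor $1+O(L^6/d)$ of the min-max risk. At the maximally mixed state the oracle has zero risk, so the entire risk of $\hat q$ there is $\tilde O(d/n)$.

Theorem~\ref{thm:lower} shows that every estimator has regret $\Omega(d/n)$ once $n\ge Cd^7$. We do not know whether \eqref{eq:main} is tight up to logarithms for all smaller $n$. Trace distance, and mixed-state fidelity for $d\ge3$, are not covered by \eqref{eq:dom}.

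\section{Proofs}\label{sec:proofs}
We first prove \eqref{eq:dom}. We then reduce the regret to the error in estimating $S$, bound that error, and prove the lower bound. The symbols $C$, $\lesssim$ and $O(\cdot)$ involve only absolute constants.

\subsection{Relation between arbitrary and natural estimators}
The first lemma and its proof are due to Sra \cite{Sra}. Its monotonicity statement was used for tomography in \cite{OW}.

\begin{Lemma}\label{lem:convex}
If $\alpha_d>0$, there is a positive, symmetric, log-convex function $\Phi$ on $\mathbb R^d$ such that $s_\lambda/N_\lambda=\Phi(\ell)$ for all partitions with at most $d$ rows. For every $\alpha$, the ratio $s_{\lambda+e_i}/N_{\lambda+e_i}$ is nonincreasing in the open row $i$.
\end{Lemma}
\begin{proof}
The Harish-Chandra--Itzykson--Zuber formula and Weyl's character formula give
\[
\frac{s_\lambda}{N_\lambda}=\prod_{i<j}\frac{\log\alpha_i-\log\alpha_j}{\alpha_i-\alpha_j}
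\int\exp\Bigl(\sum_j\ell_j\,(U^*(\log\rho)U)_{jj}\Bigr)dU,
\]
with the quotients extended by continuity. The right side is symmetric in $\ell$, and it is log-convex by H\"older's inequality. For $i<j$, the vector $\ell+e_j$ is a convex combination of $\ell+e_i$ and its image under the transposition $(i\,j)$. Hence $\Phi(\ell+e_j)\le\Phi(\ell+e_i)$. The case $\alpha_d=0$ follows by continuity.
\end{proof}

Let $E_{ab}$ be the action on $V_\lambda$ of the matrix unit $e_{ab}$ in the Lie algebra, so that $E_{ab}^*=E_{ba}$. We use the Perelomov--Popov operator
\[
X=\sum_{a,b}E_{ab}\otimes e_{ba}=\sum_{i\text{ open}}(\lambda_i-i+1)\Pi_i .
\]
The second expression holds because the Casimir element $\sum E_{ab}E_{ba}$ acts on $V_\lambda$ as $\sum_j\lambda_j(\lambda_j+d+1-2j)$.

The next lemma is the main step. It is an extremal property of coherent states, in the spirit of those proved for symmetric representations by Lieb and Solovej \cite{LS}.

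\begin{Lemma}\label{lem:top}
Let $c_i$ be real numbers that are nonincreasing in the open row $i$, and put
\[
A(Y)=\tr_{\CC^d}\Bigl[(I\otimes Y)\sum_ic_i\Pi_i\Bigr].
\]
If $Y$ is real and diagonal with nonincreasing entries, then the largest eigenvalue of $A(Y)$ is $\langle v_\lambda,A(Y)v_\lambda\rangle$.
\end{Lemma}
\begin{proof}
By continuity we may assume that the $c_i$ are strictly decreasing. Then $\sum c_i\Pi_i=\varphi(X)$ for a strictly increasing function $\varphi$ on $\mathbb R$. This operator commutes with $U(d)$, so
\begin{equation}\label{eq:equiv}
\pi_\lambda(U)A(Y)\pi_\lambda(U)^*=A(UYU^*),\qquad [E_{ab},A(Y)]=A([e_{ab},Y]).
\end{equation}
In particular $A(I)$ is scalar. By linearity it suffices to treat $Y=Q$, the projection onto the first $m<d$ coordinates. We also write $Q$ for $I\otimes Q$, and put $Q^\perp=I-Q$.

Let $A=A(Q)$ have largest eigenvalue $\gamma$, with eigenspace $W$. By \eqref{eq:equiv}, $W$ is invariant under $U(m)\times U(d-m)$, and $[A,E_{ab}]=A(e_{ab})$ for $a\le m<b$. Therefore
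\[
B:=\sum_{a\le m<b}E_{ba}[A,E_{ab}]=\tr_{\CC^d}\bigl[QXQ^\perp\varphi(X)\bigr].
\]
We evaluate the trace of $B$ over $W$ in two ways. First, for $v\in W$,
\[
\langle v,Bv\rangle=\sum_{a\le m<b}\langle E_{ab}v,(A-\gamma)E_{ab}v\rangle\le0 .
\]
Second, the Hermitian operator $QXQ=\sum_{a,b\le m}E_{ab}\otimes e_{ba}$ preserves $W\otimes\CC^m$. Choose an orthonormal basis of this space consisting of its eigenvectors $\xi$, with eigenvalues $t_\xi$. Then $\langle\xi,(X-t_\xi)\xi\rangle=0$ and $Q^\perp X\xi=(X-t_\xi)\xi$. The trace of $B$ over $W$ therefore equals
\[
\sum_\xi\langle\xi,XQ^\perp\varphi(X)\xi\rangle
=\sum_\xi\bigl\langle\xi,(X-t_\xi)(\varphi(X)-\varphi(t_\xi))\xi\bigr\rangle .
\]
Since $\varphi$ is strictly increasing, each term is nonnegative and vanishes only if $X\xi=t_\xi\xi$. The first evaluation forces every term to vanish.

Thus $Q^\perp X=0$ on $W\otimes\CC^m$, which means that $E_{ab}W=0$ for all $a\le m<b$. The space $W$ contains a highest-weight vector for $U(m)\times U(d-m)$. That vector is killed by every $E_{ab}$ with $a<b$, so it is a multiple of $v_\lambda$.
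\end{proof}

We also need a standard Clebsch--Gordan coefficient. Such coefficients are used to analyze Keyl's measurement in \cite{PSW}.

\begin{Lemma}\label{lem:cg}
For every open row $i$, \ $\|\Pi_i(v_\lambda\otimes e_j)\|^2=T(j|i)\,N_{\lambda+e_i}/N_\lambda$.
\end{Lemma}
\begin{proof}
Let $W$ be the $U(m)$-module generated by $v_\lambda$. It is irreducible with highest weight $(\lambda_1,\dots,\lambda_m)$. On $W$ the sum of the first $m$ weight coordinates is maximal, so $E_{ab}W=0$ for $a\le m<b$. Hence $X$ preserves $W\otimes\CC^m$ and acts there as the corresponding operator for $U(m)$.

By \eqref{eq:dim}, the eigenvalue $\lambda_i-i+1$ has multiplicity
\[
\dim W\prod_{j\le m,\ j\ne i}\Bigl(1+\frac1{\ell_i-\ell_j}\Bigr)
\]
in this space if $i\le m$, and multiplicity zero otherwise. By Schur's lemma, the multiplicity also equals $\dim W\sum_{j\le m}\|\Pi_i(v_\lambda\otimes e_j)\|^2$. For $m=d$ the product is $N_{\lambda+e_i}/N_\lambda$. Dividing by it gives the partial sums that define $T$.
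\end{proof}

\begin{Theorem}\label{thm:opt}
For all $d$ and $n$ and every estimator $q$, there is a natural estimator $q'$ such that \eqref{eq:dom} holds for the risk under every linear loss.
\end{Theorem}
\begin{proof}
The estimator $q'$ will not depend on the loss. By truncation and monotone convergence we may therefore assume that $g$ is bounded. Partitions with $s_\lambda=0$ have $\pi_\lambda(\rho)=0$ and contribute nothing below.

Let $\rho'=V\rho V^*$ with $V$ Haar distributed. Pieri's rule and Schur's lemma give
\[
\EE\,\pi_\lambda(\rho')=\frac{s_\lambda}{N_\lambda}I,\qquad
\EE\,[\pi_\lambda(\rho')\otimes\rho']=\sum_i\frac{s_{\lambda+e_i}}{N_{\lambda+e_i}}\Pi_i .
\]
Let $A_\lambda$ be the map of Lemma~\ref{lem:top} for the last coefficients, which are nonincreasing by Lemma~\ref{lem:convex}. By Lemma~\ref{lem:cg}, for diagonal $Y$,
\begin{equation}\label{eq:diag}
\langle v_\lambda,A_\lambda(Y)v_\lambda\rangle=\frac{s_\lambda}{N_\lambda}\sum_j\beta_j^*Y_{jj}.
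\end{equation}
The outcome of Keyl's measurement has density $f^\lambda N_\lambda\langle v_\lambda,\pi_\lambda(U^*\rho U)v_\lambda\rangle$. Integrating over $U$ and applying \eqref{eq:diag} shows that every natural estimator satisfies
\begin{equation}\label{eq:nat}
\EE\tr\rho\,g(\sigma)=\EE\sum_j\beta_j^*g(\beta_j).
\end{equation}

Now compress the POVM of $q$ to the block $\lambda$, and take the normalized partial trace over the multiplicity space. The result is a POVM on $V_\lambda$. Write it as $N_\lambda\,\omega_\lambda(\sigma)\,\kappa_\lambda(d\sigma)$, where $\kappa_\lambda$ is a probability measure and each $\omega_\lambda(\sigma)$ is a density matrix. On the random input $\rho'^{\otimes n}$, the output of $q$ has law $\sum_\lambda P(\lambda)\kappa_\lambda$, and
\begin{align*}
\EE\tr\rho' g(\sigma)
&=\sum_\lambda f^\lambda N_\lambda\int\tr\bigl[\omega_\lambda(\sigma)A_\lambda(g(\sigma))\bigr]\kappa_\lambda(d\sigma)\\
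&\le\sum_\lambda P(\lambda)\int\sum_j\beta_j^*g(\sigma_j)\,\kappa_\lambda(d\sigma).
\end{align*}
Here $\sigma_1\ge\dots\ge\sigma_d$ are the eigenvalues of $\sigma$. The inequality uses \eqref{eq:equiv}, Lemma~\ref{lem:top} and \eqref{eq:diag}.

Let $q'$ be the natural estimator that draws $\sigma\sim\kappa_\lambda$ and takes $\beta=(\sigma_1,\dots,\sigma_d)$. This rule does not involve $\rho$. By \eqref{eq:nat} it attains the last expression. Its output spectrum has the same law as that of $q$ on the random input, so the term $a(\rho,\sigma)$ has the same expectation for both.
\end{proof}

\subsection{Relation between regret and next-box estimation}
From here on the loss is relative entropy, and $H$ denotes Shannon entropy.

\begin{Lemma}\label{lem:oracle}
We have $r_n(\cO_\rho)=\EE H(\beta^*)-H(\alpha)$. A natural estimator $q$ with eigenvalues $\beta$ satisfies
\[
r_n(q,\rho)-r_n(\cO_\rho)=\EE\,D(\beta^*\|\beta).
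\]
For $q=\hat q$ this is at most $\EE\,D(S\|\hat S)$.
\end{Lemma}
\begin{proof}
By \eqref{eq:nat}, the risk of a natural estimator is $\EE[H(\beta^*)+D(\beta^*\|\beta)]-H(\alpha)$ throughout the orbit. It is smallest for $\beta=\beta^*$. By Theorem~\ref{thm:opt}, no other estimator has smaller worst-case risk on the orbit. Finally, $D(TS\|T\hat S)\le D(S\|\hat S)$ by data processing.
\end{proof}

\subsection{Estimating the next-box probabilities}
Assume for now that $\alpha_d>0$. If moving the particle $\ell_i$ to $\ell_i+h$ gives the particles of a partition $\lambda'$, then $R_i(h)=F(\lambda')/F(\lambda)$ by \eqref{eq:dim}. Otherwise $R_i(h)=0$. In particular \eqref{eq:R} is the same for every admissible $k\ge i$, and the $\mu_i$ are Kerov's transition probabilities \cite{Ker}.

Put $z_i=\sqrt{nS_i/\mu_i}$, the quantity that $\hat z_i$ estimates. Call $\lambda$ \emph{typical} if
\begin{equation}\label{eq:typ}
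z_i^hR_i(h)\le e^L\qquad\text{for all open rows $i$ and integers }|h|\le4(n+L).
\end{equation}
This holds with high probability because moving one particle rarely makes a partition much more likely.

\begin{Lemma}\label{lem:typ}
The probability that $\lambda$ is not typical is $O(n^{-2})$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:convex} and \eqref{eq:dim}, $s_\lambda/F(\lambda)$ is proportional to $\Phi(\ell)\prod_j\Gamma(\ell_j+1)$. This function of $\ell$ is symmetric and log-convex. A step from $\ell$ to $\ell+e_i$ multiplies it by $S_i/\mu_i$. By log-convexity, a step to $\ell+he_i$ multiplies it by at least $(S_i/\mu_i)^h$, for integers $h$ of either sign. So when the move gives a partition $\lambda'$,
\[
z_i^{2h}R_i(h)^2\le n^h\,\frac{s_{\lambda'}F(\lambda')}{s_\lambda F(\lambda)}\le\frac{P(\lambda')}{P(\lambda)},
\]
where we used $n^hn!\le(n+h)!$.

Given $h$ and $\lambda'$, the pair $(\lambda,i)$ is determined by the row in which the particle lands. That row is at most $n+1$. Since $P$ sums to one over partitions of $n+h$, we get $\EE\sum_iz_i^{2h}R_i(h)^2\le n+1$. Apply Markov's inequality and sum over $h$.
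\end{proof}

The following lemmas are deterministic. In them we take $k$ to be the smaller of $d$ and one plus the number of rows of $\lambda$. Then $k\le n+1$, all open rows are at most $k$, and all particles lie in $[0,2n]$.

\begin{Lemma}\label{lem:apriori}
For every $\lambda$ and every open row $i$,
\[
(n+1)^{-2}\le\mu_i\le1,\qquad 1\le\hat z_i\lesssim\ell_i+k+L,\qquad \bar S_i\lesssim L(\ell_i+k+L)/n .
\]
\end{Lemma}
\begin{proof}
Let $\cA$ be the set of distances from $\ell_i$ to the $i-1$ particles above it. Let $\cB$ be the set of distances to the $\lambda_i$ unoccupied nonnegative integers below it. Then $1\notin\cA$, and for $h\ge1$,
\[
R_i(h)=\frac1{h!}\prod_{s\in\cB}\frac s{s+h}\prod_{t\in\cA}\frac{|t-h|}t .
\]
Comparison with telescoping products gives $\mu_i\ge1/((\lambda_i+1)i)$. Hook lengths only grow when boxes are added, so $R_i(h)\le1$ for $h\ge1$. Hence $\mu_i\le1\le\hat z_i$.

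For both upper bounds we use
\begin{equation}\label{eq:half}
\prod_{t\in\cA,\ t<h}\frac{h-t}t\ge\prod_{h/2<t<h}\frac{h-t}t\ge2^{-h}.
\end{equation}
First choose $h\notin\cA$ between $\lambda_i+i+L$ and twice that number. This is allowed in \eqref{eq:est} because $\lambda_i+i\le n+1$. The product over $\cB$ is at least $\binom{h+\lambda_i}h^{-1}\ge4^{-h}$. The product over $t\in\cA$ with $t>h$ is at least $\binom{h+i-1}h^{-1}\ge4^{-h}$. So $R_i(h)\ge(32h)^{-h}$, and $\hat z_i\le32eh\lesssim\ell_i+k+L$.

Next let $h$ be the least integer with $h\ge L$ and $h\notin\cA$. Then
\[
\frac{R_i(h)}{\mu_i^h}=\frac1{h!}\prod_{s\in\cB}\frac{(1+1/s)^h}{1+h/s}\prod_{t\in\cA}\frac{|1-h/t|}{(1-1/t)^h}.
\]
The factors from $\cB$ are at least $1$. The factors with $t>h$ are at most $1$, and their product over \emph{all} integers $t>h$ is $h!/h^h$. Since $L,\dots,h-1\in\cA$, we also have
\[
\prod_{t\in\cA,\ t<h}(1-1/t)\le\frac{L-1}{h-1}\le\frac Lh .
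\]
With \eqref{eq:half} these bounds give $R_i(h)\ge(\mu_i/2L)^h$, so $\mu_i\hat z_i\le2eL$. Multiplying by the bound on $\hat z_i$ gives the bound on $\bar S_i$.
\end{proof}

Put $\tilde z_i=\max(z_i,1)$ and $\eps_i=\log(\hat z_i/\tilde z_i)$. For typical $\lambda$ we have $z_i\le\tilde z_i\le\hat z_i$, and $0\le\eps_i\lesssim L$.

\begin{Lemma}\label{lem:count}
Let $\lambda$ be typical and let $J$ be a set of open rows. Suppose that all the numbers $\log\tilde z_i$ and $\log\hat z_i$, $i\in J$, lie in an interval of length $\Delta$. Suppose also that for all $j\in J$ and $\eta>0$, at most $B(1+\delta\eta)$ rows $i\in J$ have $|\ell_i-\ell_j|\le\eta$. Then
\[
\sum_{i\in J}\eps_i^2\lesssim |J|/n^2+B(\Delta^2+\Delta\delta L^2).
\]
\end{Lemma}
\begin{proof}
Let $\chi(y)=\prod_j(y-\ell_j)$. For an unoccupied integer $y\ge0$,
\[
R_i(y-\ell_i)=\frac{\ell_i!}{|\chi'(\ell_i)|}\cdot\frac{|\chi(y)|}{y!}\cdot\frac1{|y-\ell_i|}.
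\]
Take open rows $j<i$ and put $t=\ell_j-\ell_i\ge2$. Applying the formula at the unoccupied sites $\ell_i+1$ and $\ell_j+1$ gives
\[
R_i(t+1)\,R_j(1-t)=\frac{\mu_i\mu_j}{t^2-1}\ge e^{-CL}.
\]
By \eqref{eq:typ}, $R_j(1-t)\le e^Lz_j^{t-1}\le e^L\tilde z_j^{t+1}$. Taking $h=t+1$ in \eqref{eq:est}, we obtain
\begin{equation}\label{eq:pair}
\log\hat z_i\le\log\tilde z_j+\frac{CL}{\ell_j-\ell_i}.
\end{equation}

Fix $0<\eps\le\Delta$. Cut the interval into at most $3\Delta/\eps$ pieces of length at most $\eps/2$, and group the rows by the piece containing $\log\tilde z_i$. In each group let $j$ be the row with the highest particle. By \eqref{eq:pair}, every row of the group with $\eps_i>\eps$ has $\ell_j-\ell_i\le2CL/\eps$. Hence
\[
\#\{i\in J:\eps_i>\eps\}\lesssim\frac{B\Delta}\eps\Bigl(1+\frac{\delta L}\eps\Bigr).
\]
Now $\sum\eps_i^2$ is the integral of this count against $2\eps\,d\eps$. The range $\eps\le1/n$ contributes at most $|J|/n^2$. The count vanishes beyond $\min(\Delta,CL)$, and integrating the displayed bound up to that point finishes the proof.
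\end{proof}

For long rows we need two more facts: the particles of a typical partition are not crowded, and $z_i$ varies little among nearby particles.

\begin{Lemma}\label{lem:window}
There is an absolute constant $c_0>0$ with the following property. Let $\lambda$ be typical, let $1\le K\le a\le2n$, and put $w=\sqrt{aK}$ and $\delta=\sqrt{K/a}$. Suppose that $\delta\le c_0/L$, and that for every integer $s\ge0$ at most $4^sK$ particles lie within $2^sw$ of $a$. Then
\[
\sum_{i\text{ open}:\ |\ell_i-a|\le w}\eps_i^2\lesssim L^5K/a .
\]
\end{Lemma}
\begin{proof}
We may assume $w=\delta a\le a/8$. The constants below do not depend on $c_0$. Call a particle \emph{near} if it is within $4w$ of $a$, and \emph{far} otherwise. There are at most $16K$ near particles. On $[a-2w,a+2w]$ define
\[
u(y)=\sum_{j\text{ far}}\log|y-\ell_j|-\log\Gamma(y+1).
\]
The Gamma term contributes $O(1/a)$ to $u''$. So does each of the $O(L)$ nonempty dyadic shells of far particles. Thus $|u''|\lesssim L/a$.

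Fix an open row $i$ with $|\ell_i-a|\le w$. Let $t_j=\ell_i-\ell_j$, where $j\ne i$ ranges over the near particles. For integers $|h|\le w$,
\begin{equation}\label{eq:split}
R_i(h)=e^{u(\ell_i+h)-u(\ell_i)}\prod_j|1+h/t_j| .
\end{equation}

\emph{The particles are not crowded.} Let $\psi(\zeta)=\prod_j(1-\zeta^2/t_j^2)$. Typicality gives $R_i(h)R_i(-h)\le e^{2L}$, so
\[
|\psi(h)|\le\exp(2L+CLh^2/a)\qquad\text{for integers }|h|\le w .
\]
Also $|\psi(h)|\le(1+h^2)^{16K}$ for all real $h$. Following a standard device from approximation theory, set
\[
G(\zeta)=\psi(\zeta)\Bigl(\frac{\sin(\zeta/w)}{\zeta/w}\Bigr)^M,\qquad M=\lceil C_1KL\rceil .
\]
For real $x$ we have $|\sin x/x|\le(1+x^2/3)^{-1/2}$, and this is at most $e^{-x^2/8}$ when $|x|\le1$. For real $|h|\ge w$ we have $1+h^2\le(1+h^2/(3w^2))^{CL}$. Hence, for a large absolute $C_1$,
\[
|G(h)|\le e^{2L}\ \text{ for integers }|h|\le w,\qquad
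|G(h)|\le\frac1{1+h^2}\ \text{ for real }|h|\ge w .
\]
So $G$ is square integrable on $\mathbb R$. It is entire of exponential type $\tau=M/w\lesssim L\delta$, and $\tau\le\pi$ if $c_0$ is small.

By the Paley--Wiener theorem, $G$ is the Fourier transform of a square-integrable function supported on $[-\tau,\tau]$. The Cauchy--Schwarz inequality and Parseval's identity on $[-\pi,\pi]$ then give, for $\eta>0$,
\[
\prod_j(1+\eta^2/t_j^2)\le|G(\sqrt{-1}\,\eta)|\le e^{\tau\eta}\Bigl(\sum_{h\in\mathbb Z}G(h)^2\Bigr)^{1/2}\le e^{\tau\eta+CL}.
\]
The first inequality holds because $\sinh x\ge x$. Each $j$ with $|t_j|\le\eta$ contributes a factor of at least $2$, so
\begin{equation}\label{eq:crowd}
1+\#\{j:|t_j|\le\eta\}\lesssim L(1+\delta\eta).
\end{equation}

\emph{The values $z_i$ and $\hat z_i$ vary little.} By \eqref{eq:crowd}, $\psi$ has $O(L)$ zeros in $[0,1/\delta]$. If $c_0$ is small, there is therefore an integer $h\in[1/(2\delta),1/\delta]$ with $\psi(h)\ne0$. Note that $h\le w$.

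The $O(L)$ indices with $|t_j|\le2h$ each have $\bigl|\log|1\pm h/t_j|\bigr|\lesssim L$. For the other indices this quantity is at most $2h/|t_j|$, so by \eqref{eq:crowd} each of $O(L)$ dyadic shells contributes $O(L)$. Moreover $|u'(y)-u'(a)|\lesssim L\delta$ on the domain of $u$. Equation \eqref{eq:split} thus gives
\[
\log R_i(\pm h)=\pm hu'(a)+O(L^2).
\]
Using $-h$ in \eqref{eq:typ} and $+h$ in \eqref{eq:est},
\[
-u'(a)-CL^2\delta\le\log z_i\le\log\tilde z_i\le\log\hat z_i\le-u'(a)+CL^2\delta .
\]
Apply Lemma~\ref{lem:count} with $|J|\le K$, $B=O(L)$ and $\Delta=O(L^2\delta)$.
\end{proof}

\begin{Theorem}\label{thm:upper}
For all $d,n\ge1$ and $\rho\in\cD_d$,
\[
r_n(\hat q,\rho)-r_n(\cO_\rho)\le C\log^6(n+2)\,\min\Bigl(\frac{\rank\rho}n,\frac1{\sqrt n}\Bigr).
\]
\end{Theorem}
\begin{proof}
First let $\alpha_d>0$ and let $\lambda$ be typical. Since $\log x\le x-1$,
\[
D(S\|\hat S)\le\sum_i\Bigl(\bar S_i-S_i-S_i\log\frac{\bar S_i}{S_i}\Bigr).
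\]
If $z_i\ge1$, the $i$th term is $\bar S_i(1-e^{-2\eps_i}(1+2\eps_i))\le2\bar S_i\eps_i^2$. If $z_i<1$, the term is at most $\bar S_i=\mu_ie^{2\eps_i}/n$. This is at most $e^2/n$ when $\eps_i\le1$, and at most $\bar S_i\eps_i^2$ otherwise. Hence
\[
D(S\|\hat S)\le\frac{e^2k}n+2\sum_i\bar S_i\eps_i^2 .
\]

Call an open row \emph{short} if $\ell_i<4kL^2/c_0^2$, and \emph{long} otherwise. Short rows have $\bar S_i\lesssim kL^3/n$ by Lemma~\ref{lem:apriori}. The particles are distinct integers, so Lemma~\ref{lem:count} applies to these rows with $B=2$, $\delta=1$ and $\Delta=O(L)$. It gives $\sum\eps_i^2\lesssim L^3$. Short rows therefore contribute $O(kL^6/n)$.

For a long row $i$, put $a=\ell_i$. Let $K\in\{1,4,16,\dots\}$ be the least value such that, for every integer $s\ge0$, at most $4^sK$ particles lie within $2^s\sqrt{aK}$ of $a$. Then $K\le4k$, so Lemma~\ref{lem:window} applies. Open rows with particles in the window $[a-\sqrt{aK},a+\sqrt{aK}]$ have $\bar S_j\lesssim La/n$. They therefore contribute $O(KL^6/n)$.

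By the minimality of $K$, this window contains at least $K/4$ particles. Choose a minimal subfamily of the windows that covers the particles of all long rows. No point lies in three of its members, so their values of $K$ sum to at most $8k$. Altogether,
\[
D(S\|\hat S)\lesssim kL^6/n\qquad\text{for typical }\lambda .
\]

For every $\lambda$, Lemma~\ref{lem:apriori} gives $\hat S_i\ge e^{-CL}$, and so $D(S\|\hat S)\lesssim L$. With Lemma~\ref{lem:typ} we conclude that
\[
\EE\,D(S\|\hat S)\lesssim L^6\,\EE[k]/n .
\]
Both sides are continuous in $\alpha$, so this also holds when $\alpha_d=0$.

The number of rows of $\lambda$ is at most $\rank\rho$ almost surely. By a union bound over strictly decreasing subsequences, it is at least $t$ with probability at most $\binom nt/t!\le(e^2n/t^2)^t$. Thus $\EE[k]\lesssim\min(\rank\rho,\sqrt n)$, and Lemma~\ref{lem:oracle} completes the proof.
\end{proof}

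\subsection{Lower bound}
\begin{Theorem}\label{thm:lower}
There are constants $c,C>0$ such that, for $d\ge2$ and $n\ge Cd^7$, every estimator satisfies $r_n^{\rm spec}(q)\ge cd/n$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:opt} we may assume that $q$ is natural, with eigenvalues $\beta$. Start from the spectrum with entries $1/d+(d+1-2i)/(2d^2)$. For each $t\le d/2$ add $\pm\gamma(e_{2t-1}-e_{2t})$, where $\gamma=1/(10\sqrt{nd})$. The resulting spectra have entries in $[1/(4d),2/d]$ and consecutive gaps of at least $1/(2d^2)$.

Spectra that differ in one sign are at $\ell_1$ distance $4\gamma$, and their KL divergence is at most $32d\gamma^2<1/(3n)$. Through RSK, $\beta$ can be generated from $n$ classical samples of $\alpha$. Assouad's lemma therefore gives an absolute constant $c'>0$ and one of these spectra with
\[
\EE\|\beta-\alpha\|_1\ge c'\sqrt{d/n}.
\]

It remains to show that $\beta^*$ is much closer to $\alpha$. We have $f^\lambda\le n!/\prod\lambda_i!$, \ $s_\lambda\le N_\lambda\prod\alpha_i^{\lambda_i}$ and $N_\lambda\le(n+1)^{d^2}$. Hence
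\[
P(\lambda)\le(n+1)^{d^2}e^{-nD(\lambda/n\|\alpha)} .
\]
For large $C$, Pinsker's inequality and a union bound give $\max_i|\lambda_i/n-\alpha_i|\le1/(8d^2)$ with probability at least $1-1/n$. On this event consecutive rows differ by at least $n/(4d^2)$. So all rows are open and $T(i|i)\ge1-4d^3/n$.

Expand the determinant in Weyl's formula $s_\lambda=\det(\alpha_i^{\ell_j})/\prod_{i<j}(\alpha_i-\alpha_j)$. Since $\log(\alpha_i/\alpha_{i+1})\ge1/(4d)$, each non-identity permutation contributes at most $e^{-n/(16d^3)}$ times the identity term. The same holds for each $\lambda+e_i$. For large $C$ this gives $\|S-\alpha\|_1\le1/n$ on the event. Consequently
\[
\EE\|\beta^*-\alpha\|_1\le\frac{11d^3}n\le\frac{c'}2\sqrt{\frac dn}.
\]
By Lemma~\ref{lem:oracle} and Pinsker's inequality, the regret is at least $\frac12(\EE\|\beta^*-\beta\|_1)^2\ge c'^2d/(8n)$.
\end{proof}

\end{document}
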